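\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newcommand{\F}{\mathbb F_2}
\newcommand{\uF}{\underline{\mathbb F}_2}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\bF}{\overline{\mathcal F}}
\newcommand{\wH}{\widetilde H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Th}{Th}

\title[Parametrized cohomology of $B_GO(n)$]{Parametrized $\underline{\mathbb F}_2$-Cohomology of $B_GO(n)$ for Elementary Abelian $2$-Groups}
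\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute mod $2$ characteristic classes of real $G$-vector bundles of any rank $n$, where $G=(\Z/2)^r$ and $r$ is arbitrary. The parametrized cohomology ring of $B_GO(n)$ is $F$-isomorphic to an explicit ring of symmetric polynomials, and agrees with that ring in a positive cone of degrees. We find the dimensions of the cohomology groups in this cone and in a negative cone. We also give a closed formula for the integer-graded Bredon cohomology. It holds in every degree if $r\le 6$ or $n\le 3$, and in every degree at least $r^2$ otherwise.

The method is to pass from modules over the cohomology of a point to sheaves on a projective variety of dimension $r$. For these sheaves we prove local freeness, a splitting principle and a vanishing theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
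\tableofcontents

\section{Introduction}

The aim of this paper is to find the characteristic classes of real vector bundles with any number of commuting involutions. Let $G=(\Z/2)^r$, and let $B=B_GO(n)$ be the classifying space for real $G$-bundles of rank $n$. We use the parametrized cohomology of Costenoble--Waner \cite{CW}. Its grading group $RO(\Pi B)$ is large enough to contain the degree of every Thom class and Euler class.

Beaudry, Lewis, May, Pauli and Tatum \cite{BLMPT} computed this cohomology for $r=n=1$, with coefficients in the constant Mackey functor $\uF$. They used freeness over the cohomology of a point. For larger groups that coefficient ring is very complicated. We avoid it by using only its localizations, which are simple.

Write $A=H^*(BG;\F)$, the symmetric algebra on the characters $\lambda\colon G\to\F$. The Borel cohomology of $B$ is $A[x_1,\dots,x_n]^{\Sigma_n}$. For $1\ne g\in G$ and $0\le j\le n$, let $F_{g,j}$ be the component of $B^{\langle g\rangle}$ over which $g$ acts on the tautological bundle with $j$ eigenvalues $-1$. For $\alpha\in RO(\Pi B)$, let $c_\alpha(g,j)$ be the multiplicity of the sign representation of $\langle g\rangle$ in $\alpha$ along $F_{g,j}$.

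Let $Q^\alpha$ be the space of those $f\in A[x_1,\dots,x_n]^{\Sigma_n}$, homogeneous of degree $|\alpha|$, with the following property. For every $g$ and $j$, the substitution
\[
\lambda\mapsto\lambda+\lambda(g)s,\qquad x_i\mapsto x_i+s\ \ (i\le j),\qquad x_i\mapsto x_i\ \ (i>j)
\]
turns $f$ into a polynomial of degree at most $c_\alpha(g,j)$ in the new variable $s$. These spaces form a graded ring $Q$.

Call $\alpha$ \emph{positive} if, at each $G$-fixed point $b$, every nontrivial character occurs in $\alpha_b$ with multiplicity at least
\[
\frac{|\alpha|}{2^r}+\binom{n+1}{2}.
\]
Call $\alpha$ \emph{negative} if each $\alpha_b$ is an integer minus a faithful representation.

\begin{thm*}[c.f.\ Theorems \ref{thm:ring} and \ref{thm:cones}]
For all $r,n\ge1$, passage to Borel cohomology is a ring homomorphism
\[
H^{RO(\Pi B)}_B(B,\uF)\longrightarrow Q.
\]
Its kernel $J$ satisfies $J^{r+1}=0$, and its image contains the $2^{r-1}$-th power of every homogeneous element. It is an isomorphism in every positive degree.
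\end{thm*}

For $r=n=1$, the generators $a$, $a_{10}$, $a_{11}$ of \cite{BLMPT} go to $\lambda$, $x_1$, $x_1+\lambda$. The orientation classes and units go to $1$ in their respective degrees.

Next we count dimensions. Put $q_k(t)=\prod_{i=0}^{k-1}(1-t-2^i)$. For $K\le G$, the components $F$ of $B^K$ are indexed by the $n$-dimensional representations $\sum_\nu n_\nu\sigma_\nu$ of $K$. The Poincar\'e series of $F$ is $p_F(t)=\prod_\nu\prod_{j=1}^{n_\nu}(1-t^j)^{-1}$. Define the Laurent series
\[
\chi_\alpha(t)=\frac1{(1-t)^r}\sum_{K\le G}q_{\rk K}(t)\sum_{F\in\pi_0B^K}t^{-\dim\alpha_F^K}\,p_F(t).
\]

\begin{thm*}[c.f.\ Theorem \ref{thm:cones}]
If $\alpha$ is positive, then $\dim H^\alpha_B(B,\uF)$ is the constant term of $\chi_\alpha(t)$. If $\alpha$ is negative, then
\[
\sum_{d\in\Z}\dim H_B^{\alpha+d}(B,\uF)\,t^d=(-t)^r\chi_\alpha(t).
\]
\end{thm*}

Taking $\alpha=-\xi$ gives the reduced Bredon cohomology of the Thom space of any bundle $\xi$ whose fibers over $B^G$ are faithful.

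The integer degrees are not negative in this sense, and they take more work. Here the cohomology is that of the orbit space $B/G$. Write $\chi_{r,n}=\chi_0$. In terms of Gaussian binomial coefficients,
\[
\sum_{n\ge0}\chi_{r,n}(t)z^n=\frac1{(1-t)^r}\sum_{k=0}^r\binom rk_{\!2}q_k(t)\prod_{j\ge0}(1-zt^j)^{-2^k}.
\]

\begin{thm*}[c.f.\ Theorem \ref{thm:betti}]
For $r\ge1$, the mod $2$ Poincar\'e series of $B_GO(n)/G$ is
\[
1+(-t)^r\bigl(\chi_{r,n}(t)-1\bigr)+\varepsilon_{r,n}(t),
\]
where $\varepsilon_{r,n}$ is a polynomial of degree less than $r^2$. It vanishes if $n=1$ or $r\le3$. If $n\ge2$ and either $r\le6$ or $n\le3$, then
\[
\varepsilon_{r,n}(t)=\sum_{i=3}^{r-1}\bigl(t^i-(-1)^{r-i}t^r\bigr)(t+t^2+\dots+t^{i-2}).
\]
\end{thm*}

For example, for line bundles and the Klein four group the series is $1+t^3(1+t+t^2)/(1-t)^3$.

To prove these theorems, we attach to a $G$-space $X$ a sheaf $\cF(X)$ on a compactification $Y$ of $\Spec A$. A spectral sequence with $r+1$ columns leads from its cohomology to the Bredon cohomology of $X$. At the level of sheaves, Borel's description of $H^*(BO(n);\F)$ holds unchanged:
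\[
\cF(B_GO(n))\cong\bigl(\cF(B_GO(1))^{\otimes n}\bigr)^{\Sigma_n}.
\]
This is Theorem \ref{thm:split}. Only the first column contributes in positive degrees, and only the last in negative degrees. In integer degrees we show that all columns but the last are independent of $G$, and we prove a vanishing theorem for them.

\begin{rem*}
Two questions are left open. We do not determine $\varepsilon_{r,n}$ when both $r\ge7$ and $n\ge4$. For $r\ge2$, we do not determine the differentials in a general degree outside the two cones, where we obtain the ring only up to $F$-isomorphism.
\end{rem*}

Most earlier computations concern cyclic groups. Kronholm \cite{Kronholm} and Dugger \cite{Dugger} found the $RO(C_2)$-graded cohomology of $B_{C_2}O(1)$ and $B_{C_2}O(n)$, the latter as a ring of symmetric invariants. Shulman \cite{Shulman} treated $B_{C_p}O(2)$ for odd $p$, and Georgakopoulos \cite{Geo} treated $B_{C_4}O(1)$. Parametrized computations for $C_2$ include \cite{BLMPT} and \cite{CH}. Ghosh--Kumar \cite{GK} study complex projective spaces for $C_p\times C_p$. We know of no earlier computation for $B_GO(n)$ with $G$ a noncyclic $2$-group.

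Our main input is the effective part of the cohomology of a point, due to Holler--Kriz \cite{HK} and Hausmann--Schwede \cite{HS}. The idea of gluing its localizations into a scheme is due to Balmer--Gallauer \cite{BG}. The variety $Y$ is an arrangement Schubert variety \cite{AB}. Lemma \ref{lem:lines} on its line bundles is close to results of \cite{HK,Swartz,CP,CL}, and we include the short proof. Theorem \ref{thm:split} is parallel to the complex oriented calculation of Cole--Greenlees--Kriz \cite{CGK}. The reduction to subgroups of order two is modeled on Chang--Skjelbred \cite{CS}, and the $F$-isomorphism argument on Quillen \cite{Quillen}.

\subsection{Organization of the paper}
Part \ref{part:one} applies to any base. Section \ref{sec:sheaves} constructs $Y$ and the spectral sequence, and Section \ref{sec:cells} describes the sheaves of spaces with representation cells. Part \ref{part:two} concerns $B_GO(n)$. We identify its sheaf in Section \ref{sec:B}, prove the first two theorems in Section \ref{sec:param}, and treat integer degrees in Section \ref{sec:integer}.

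\subsection{Conventions}
The group $G$ is elementary abelian of order $2^r$. Coefficients are $\uF$ or $\F$ and are omitted. The character group $\widehat G$ is written additively, and $\sigma_\lambda$ is the real line with character $\lambda$. The \emph{rank} $\rk V$ of a representation is the dimension of the span of its characters, so $V$ is faithful if and only if $\rk V=r$. We write $\M=\M_G$ for the $RO(G)$-graded cohomology of a point. For $\alpha\in RO(\Pi B)$, we write $|\alpha|$ for its dimension and $\alpha_b$ or $\alpha_F$ for its value at a fixed point or along a fixed component.

\part{Sheaves in parametrized cohomology}\label{part:one}

\section{The descent spectral sequence}\label{sec:sheaves}

In this section we turn $H\uF$-modules into sheaves.

\subsection{The variety $Y$}
For $\lambda\ne0$, let $a_\lambda\in\M^{\sigma_\lambda}$ be the Euler class and $u_\lambda\in\M^{\sigma_\lambda-1}$ the orientation class. Let $R\subset\M$ be the subring of degrees $V+k$, with $V$ an actual representation and $k\in\Z$.

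\begin{thm}[{\cite[Prop.\ 2.1, Thms.\ 2.2 and 2.5]{HS}}]\label{thm:HS}
The ring $R$ is a domain. It is generated by the $a_\lambda$ and $u_\lambda$, subject to the relations
\[
\sum_{\lambda\in T}a_\lambda\prod_{\mu\in T\setminus\{\lambda\}}u_\mu=0
\]
for the minimal linearly dependent sets $T$ of nontrivial characters. For $\lambda\neq0$ with kernel $K$, and $V$ an actual representation, the sequence
\[
0\to\M_G^{V+k}\xrightarrow{a_\lambda}\M_G^{V+\sigma_\lambda+k}\to\M_K^{V+1+k}\to0
\]
is exact.
\end{thm}

Thus $a_\lambda\mapsto\lambda u_\lambda$ embeds $R$ in $A[u_\lambda:\lambda\ne0]$. In other words, $R$ is the multihomogeneous coordinate ring of the closure
\[
Y=Y_G=\overline{\Spec A}\subset\prod_{\lambda\ne0}\mathbb P^1,
\]
where the factor indexed by $\lambda$ has coordinate $\lambda=a_\lambda/u_\lambda$. This is an integral projective variety of dimension $r$ over $\F$.

By the cubic relations, the characters that are finite at a point of $Y$ form a subgroup $K^\perp\subset\widehat G$. The points with a given $K$ form a stratum of dimension at most $r-\rk K$. It lies in the affine open set $U_K$ on which
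\[
f_K=\prod_{0\ne\lambda\in K^\perp}u_\lambda\prod_{\lambda\notin K^\perp}a_\lambda
\]
is invertible. The $U_K$ cover $Y$, and $U_e=\Spec A$.

\begin{lem}\label{lem:CM}
The variety $Y$ is Cohen--Macaulay.
\end{lem}
\begin{proof}
The ring $\cO(U_K)$ is generated by the $\lambda\in K^\perp$ and the $\lambda^{-1}$ with $\lambda\notin K^\perp$. Choose a complement $L$ of $K^\perp$. Then $\cO(U_K)$ is obtained from
\[
\Sym(K^\perp)\otimes\F[\mu^{-1}:0\ne\mu\in L]
\]
by inverting the elements $1+\lambda\mu^{-1}$ with $\lambda\in K^\perp$. The second factor is an Orlik--Terao algebra, and these are Cohen--Macaulay \cite{PS}.
\end{proof}

An $RO(G)$-graded $R$-module $N$ determines a quasi-coherent sheaf on $Y$. Its sections over $U_K$ are the elements of integer degree in $N[f_K^{-1}]$. We call this integer the \emph{weight} and write it as a subscript. Shifting $R$ by $\beta\in RO(G)$ gives a line bundle $\cO(\beta)$, whose sections of weight $w$ have degree $\beta+w$. Adding an integer to $\beta$ only shifts weights.

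By Theorem \ref{thm:HS}, the zero scheme of $a_\lambda$ is $Y_K$ for $K=\ker\lambda$. So there are exact sequences
\begin{equation}\label{eq:dc}
0\to\cO(\beta-\sigma_\lambda)\xrightarrow{a_\lambda}\cO(\beta)\to\cO_{Y_K}(\beta|_K)\to0.
\end{equation}

\subsection{Cohomology of line bundles}
For a coherent sheaf with weights, put $\chi(\cF)=\sum_{i,w}(-1)^i\dim H^i(Y,\cF)_w\,t^w$.

\begin{lem}\label{lem:lines}
Let $V$ be an actual representation and let $\beta\in RO(G)$.
\begin{enumerate}[(a)]
\item $H^0(Y,\cO(V))_w=\M^{V+w}$, and $H^i(Y,\cO(V))=0$ for $i>0$. In particular, $H^*(Y,\cO)=\F$.
\item If $G=G'\times G''$, then pullback along $Y_G\to Y_{G'}\times Y_{G''}$ is an isomorphism
\[
H^*(Y_{G'},\cO(\beta'))\otimes H^*(Y_{G''},\cO(\beta''))\cong H^*(Y_G,\cO(\beta'+\beta'')).
\]
\item $H^i(Y,\cO(-V))=0$ for $i\ne\rk V$. If $V\ne0$ is a sum of linearly independent characters, then all the cohomology vanishes.
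\item If $w+\dim\beta^K<0$ for all $K\le G$, then $H^*(Y,\cO(\beta))_w=0$.
\item $(1-t)^r\chi(\cO(\beta))=\sum_{K\le G}q_{\rk K}(t)\,t^{-\dim\beta^K}$.
\end{enumerate}
\end{lem}
\begin{proof}
Each part is clear for $r=0$, and we use induction on $r$ together with \eqref{eq:dc}.

(a) By Serre's theorems, the claim holds when all nontrivial characters have large multiplicity in $V$. If it holds for $V+\sigma_\lambda$, then \eqref{eq:dc} and the exact sequence of Theorem \ref{thm:HS} give it for $V$.

(b) This holds for $\beta'=\beta''=0$ by (a). By the five lemma, it remains true when a character is added to or subtracted from $\beta'$ or $\beta''$.

(c) The vanishing for $i>\rk V$ follows from (b). So does the last assertion, because $\cO(-\sigma)$ is acyclic on $Y_{C_2}=\mathbb P^1$. For the rest, discard trivial summands and use a second induction on $\dim V$. If the characters of $V$ are dependent, write $V=V'+\sigma_\lambda$ with $\rk V'=\rk V$. The restriction of $V'$ to $\ker\lambda$ has rank $\rk V-1$. Now apply \eqref{eq:dc} with $\beta=-V'$.

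(d) Subtracting a nontrivial character from $\beta$ preserves the hypothesis. By \eqref{eq:dc}, it does not change the cohomology in weight $w$. Both $\beta$ and the integer $\dim\beta^G$ satisfy the hypothesis, and such subtractions take them to a common element. For an integer the claim follows from (a).

(e) For $\beta=0$ this is the identity $x^r=\sum_K\prod_{i<\rk K}(x-2^i)$ at $x=1-t$. The identity follows by counting, according to their kernels, the linear maps from $\widehat G$ to a vector space with $x$ elements. Now replace $\beta$ by $\beta-\sigma_\lambda$. Each side of (e) decreases by $1-t$ times the same side for $\ker\lambda$.
\end{proof}

\subsection{Descent}
For an $H\uF$-module $M$ in $G$-spectra, let $M^\star=\pi^G_{-\star}M$, and let $\widetilde M$ be the associated sheaf. Cofiber sequences give long exact sequences of sheaves. The degree of $f_K$ contains every nontrivial character, so $\M[f_K^{-1}]=R[f_K^{-1}]$. Hence the sheaf of $\Sigma^\beta H\uF$ is $\cO(\beta)$.

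\begin{prop}\label{prop:ss}
There is a convergent spectral sequence
\[
E_2^{i,w}=H^i(Y,\widetilde M)_w\Longrightarrow M^{i+w},\qquad 0\le i\le r,
\]
with $d_k$ of bidegree $(k,1-k)$. It is compatible with maps and pairings of modules and with restriction to subgroups.
\end{prop}
\begin{proof}
The class $f_K$ is invertible on $K$-geometric fixed points. Therefore the smash product, over all $K$, of the fibers of $H\uF\to H\uF[f_K^{-1}]$ is zero. It follows that $M$ is the homotopy limit of the punctured cube of its localizations at products of the $f_K$. The $E_1$-page of the resulting descent spectral sequence is the \v Cech complex of $\widetilde M$ for the cover $\{U_K\}$.

Equivalently, from $E_2$ on, this is the spectral sequence for descent along the map of commutative algebras $H\uF\to\prod_KH\uF[f_K^{-1}]$. This gives the pairings. On a subgroup $L$, the class $f_K$ restricts to a power of $f_K$ if $K\le L$, and to zero otherwise. This gives the restriction maps.
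\end{proof}

Let $X$ be a $G$-space over a base $B$, and let $\alpha\in RO(\Pi B)$. The parametrized Eilenberg--MacLane spectrum $H\uF^\alpha$ of \cite[\S3.7]{CW} has its twisted homotopy in a single degree. So the action of $\uF$ on that homotopy lifts uniquely to an $H\uF$-module structure, and the cup product pairings are bilinear. The sections over $X$ form a module $M$ with $M^\star=H_B^{\alpha+\star}(X)$.

\begin{defn}
Let $\cF^\alpha(X)$ be the sheaf of this module, and let $\cF(X)=\cF^0(X)$.
\end{defn}

A local system of rank one over $\F$ is uniquely trivial. Hence there are multiplicative maps to Borel cohomology
\[
H_B^\alpha(X)\to H_B^\alpha(X\times EG)\cong H^{|\alpha|}(X_{hG}).
\]
They send $u_\lambda$ to $1$ and $a_\lambda$ to $\lambda$.

\section{Spaces with representation cells}\label{sec:cells}

We now describe $\cF^\alpha(X)$ for a class of spaces that includes Grassmannians.

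\subsection{Local freeness}

\begin{defn}
A \emph{pure complex} is a $G$-space $X$ with a filtration $\emptyset=X_0\subset\dots\subset X_N=X$ such that $X_k$ is obtained from $X_{k-1}$ by attaching the disk of a representation $W_k$, and such that $\dim H^*(X^G)=N$. We write $b_k$ for the center of the $k$th disk.
\end{defn}

The $X_k$ are pure, and so are products of pure complexes. Each component of $X^K$ is a pure complex with cells among the $W_k^K$. By the Smith inequality, the Poincar\'e polynomial of that component counts its cells by dimension.

\begin{lem}\label{lem:pure}
Let $X$ be a pure complex over $B$. Then $\cF^\alpha(X)(U_e)_w\cong H^{|\alpha|+w}(X_{hG})$, and there are exact sequences
\[
0\to\cO(\alpha_{b_k}-W_k)\to\cF^\alpha(X_k)\to\cF^\alpha(X_{k-1})\to0.
\]
In particular, $\cF^\alpha(X)$ is locally free.
\end{lem}
\begin{proof}
The sheaf of the pair $(X_k,X_{k-1})$ is $\cO(\alpha_{b_k}-W_k)$. The first claim holds for these pairs, so it holds for $X$. By the localization theorem in Borel cohomology, $\cF^\alpha(X)$ has generic rank $\dim H^*(X^G)=N$. Each connecting map takes values in a line bundle on the integral variety $Y$. If one were nonzero, the generic rank would be less than $N$.
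\end{proof}

Induction on cells also shows that $\cF(X\times X')\cong\cF(X)\otimes\cF(X')$. Likewise, inflation along a surjection $G\to G'$ corresponds to pullback along $Y_G\to Y_{G'}$.

\begin{lem}\label{lem:fiber}
Let $y\in Y$, and let $K$ be minimal with $y\in Y_K$. For pure complexes $X$ there is an isomorphism, natural for all $G$-maps,
\[
\cF(X)\otimes\kappa(y)\cong H^*(X^K)\otimes\kappa(y).
\]
\end{lem}
\begin{proof}
Restriction to the group $K$ and the subspace $X^K$ gives a natural map $\cF(X)\to\cO_{Y_K}\otimes H^*(X^K)$. On a cell $W$ it is multiplication by the Euler class of $W-W^K$. By minimality of $K$, we have $a_\lambda(y)\ne0$ whenever $\lambda|_K\ne0$. So the map is an isomorphism at $y$ on each cell. Apply Lemma \ref{lem:pure} and the five lemma.
\end{proof}

\subsection{Global sections}
Let $C\le G$ have order two, and choose a character $\mu\notin C^\perp$. For a component $F$ of $X^C$ we have
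\[
H^*(F_{hG})=H^*(F_{h(G/C)})[\mu].
\]
Let $c_\alpha(F)$ be the multiplicity of the sign representation of $C$ in $\alpha_F$.

\begin{prop}\label{prop:sections}
Let $X$ be a pure complex over $B$. Then $H^0(Y,\cF^\alpha(X))_0$ consists of the classes $f\in H^{|\alpha|}(X_{hG})$ such that, for all $C$ and $F$ as above, $f|_F$ has degree at most $c_\alpha(F)$ in $\mu$.
\end{prop}
\begin{proof}
The complement of $U_e\cup\bigcup_{|C|=2}U_C$ has codimension at least two. By Lemmas \ref{lem:CM} and \ref{lem:pure}, a section over $U_e$ extends to $Y$ if and only if it extends over each $U_C$. Over $U_C$, the restriction $\cF^\alpha(X)\to\cF^\alpha(X^C)$ is an isomorphism, since on each cell it is multiplication by an invertible Euler class. So it is enough to treat a component $F$ of $X^C$.

Put $A'=\Sym(C^\perp)$. The $A'$-module $N=H^*(F_{h(G/C)})$ is free, and $\cO(U_C)\subset A'[[\mu^{-1}]]$. It therefore suffices to prove the following equality of submodules of the sections over $U_C\cap U_e$:
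\begin{equation}\label{eq:lattice}
\cF^\alpha(F)(U_C)=\mu^{c_\alpha(F)}\cO(U_C)\otimes_{A'}N.
\end{equation}

We first claim that, for any $\beta\in RO(\Pi B)$ and $x\in H_B^\beta(F)$, the Borel class $\sum_ky_k\mu^k$ of $x$ has degree at most $c_\beta(F)$ in $\mu$. Let $d=\dim\beta_F^C$, and let $Z$ be the $(d-1)$-skeleton of a $G$-CW model of $F\times E(G/C)$. Its cells are $G/C\times D^e$ with $e<d$. For large $m$, both the dimension and the fixed dimension of $\beta_F-e+m\sigma$ are positive, so $\M_C$ vanishes in that degree. Thus $a_\mu^mx$ vanishes on $Z$. As $\mu$ is not a zero divisor in $H^*(Z/G)[\mu]$, every $y_k$ vanishes on $Z/G$. If $k>c_\beta(F)$, then $y_k$ has degree less than $d$, and so $y_k=0$. This proves the claim.

A section over $U_C$ has the form $x/f_C^m$, and $\lambda/\mu$ is a unit on $U_C$ for each $\lambda\notin C^\perp$. So the claim gives the inclusion $\subset$ in \eqref{eq:lattice}. Both sides take cell attachments to short exact sequences. On a cell, the left side is generated by a Laurent monomial in the $u_\lambda$ with $\lambda\in C^\perp$ and the $a_\lambda$ with $\lambda\notin C^\perp$. The exponents of the latter sum to $c_\alpha(F)$. This generator is therefore a unit times $\mu^{c_\alpha(F)}$ times the Thom class of the cell. Hence the inclusion is an equality.
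\end{proof}

\part{The cohomology of $B_GO(n)$}\label{part:two}

From now on $r,n\ge1$, $B=B_n=B_GO(n)$ and $P=B_1$.

\section{The sheaf of $B_GO(n)$}\label{sec:B}

\subsection{Schubert cells}\label{sec:schubert}
List the characters periodically as $\lambda_0=0,\lambda_1,\dots$, with each occurring once in every period. Then $B$ is the Grassmannian of $n$-planes in $\cU=\bigoplus_i\sigma_{\lambda_i}$. Its Schubert cells are indexed by sets $I$ of $n$ nonnegative integers, and they are the representations
\[
W_I=\sum_{i\in I}\ \sum_{j<i,\ j\notin I}\sigma_{\lambda_i+\lambda_j}.
\]
For fixed $i$, the multiplicities in $\sum_{j<i}\sigma_{\lambda_i+\lambda_j}$ differ by at most one. The condition $j\notin I$ removes $\binom n2$ summands in all. Therefore
\begin{equation}\label{eq:spread}
\text{any two multiplicities in $W_I$ differ by at most }\tbinom{n+1}2.
\end{equation}

The space $B^G$ is a finite disjoint union of products of Grassmannians, and the $W_I^G$ are its Schubert cells. So if we attach the cells in order of dimension, every finite stage $X_m\subset B$ is pure. We let $\cF^\alpha(B)$ denote the pro-sheaf $\{\cF^\alpha(X_m)\}$, and define its cohomology as the inverse limit.

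By \eqref{eq:spread}, the dimension of $W_I^G$ tends to infinity with that of $W_I$. Lemma \ref{lem:lines}(d) then shows that the inverse system is eventually constant in each weight. So Proposition \ref{prop:ss} gives a multiplicative spectral sequence
\begin{equation}\label{eq:ssB}
E_2^{i,w}=H^i(Y,\cF^\alpha(B))_w\Longrightarrow H_B^{\alpha+i+w}(B).
\end{equation}
Summing Lemma \ref{lem:lines}(e) over the cells gives
\begin{equation}\label{eq:chi}
\chi(\cF^\alpha(B))=\chi_\alpha(t).
\end{equation}

\subsection{The splitting principle}
Write $\Gamma^n$ for the divided power functor, that is, the $\Sigma_n$-invariants of the $n$th tensor power.

\begin{thm}\label{thm:split}
The direct sum map $P^n\to B_n$ induces an isomorphism of pro-sheaves of algebras
\[
\cF(B_n)\cong\Gamma^n\cF(P).
\]
\end{thm}
\begin{proof}
Let $\cE(B_n)$ be the colimit of the dual bundles $\cF(X_m)^\vee$. The direct sum map is $\Sigma_n$-invariant up to $G$-homotopy. So it induces a map of flat quasi-coherent sheaves
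\[
\phi\colon\Sym^n\cE(P)\to\cE(B_n).
\]
By Lemma \ref{lem:fiber}, each fiber of $\phi$ is a scalar extension of
\[
\Sym^nH_*(P^K)\to H_*(B_n^K)
\]
for some $K$. This is an isomorphism, because $\coprod_nB_n^K$ is a product of copies of $\coprod_mBO(m)$, one for each character of $K$, and $H_*(BO(m))=\Sym^mH_*(BO(1))$.

A map $\phi$ of flat modules over a noetherian ring is an isomorphism if it is one on all fibers. Indeed, otherwise take an ideal maximal among those modulo which $\phi$ is not an isomorphism. By flatness this ideal is prime, and elements outside it act invertibly on the kernel and cokernel of the reduction. These are then the kernel and cokernel on a fiber, so they vanish.

Thus $\phi$ is an isomorphism. Coherent sheaves on $Y$ are finitely presented, so $\phi$ is an isomorphism of ind-systems of bundles. Now dualize.
\end{proof}

\section{Parametrized cohomology of $B_GO(n)$}\label{sec:param}

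We first identify the edge of \eqref{eq:ssB}, and then find degrees in which only one column contributes.

\subsection{The ring in all degrees}

\begin{thm}\label{thm:ring}
We have $H^0(Y,\cF^\alpha(B))_0=Q^\alpha$. The kernel $J$ of the edge homomorphism $H_B^{RO(\Pi B)}(B)\to Q$ satisfies $J^{r+1}=0$. If $f\in Q^\alpha$, then $f^{2^{r-1}}$ is in the image.
\end{thm}
\begin{proof}
Let $C=\langle g\rangle$ and $\mu\notin C^\perp$. Over $F_{g,j}$ the tautological bundle splits into eigenbundles $\gamma^-$ and $\gamma^+$ for $g$. The Borel cohomology of $F_{g,j}$ is $A[x_1,\dots,x_n]^{\Sigma_j\times\Sigma_{n-j}}$.

The group $C$ acts trivially on $\gamma^-\otimes\sigma_\mu$ and on $\gamma^+$. So the subring $H^*((F_{g,j})_{h(G/C)})$ contains $C^\perp$, the symmetric polynomials in the $x_i+\mu$ with $i\le j$, and those in the $x_i$ with $i>j$. These classes generate the subring, since together with $\mu$ they generate the whole ring. The substitution defining $Q^\alpha$ fixes them and sends $\mu$ to $\mu+s$. Hence the degree in $s$ equals the degree in $\mu$. Apply Proposition \ref{prop:sections} to the $X_m$ and pass to the limit to obtain the first claim.

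The ideal $J$ consists of the classes of positive filtration, and filtration $r+1$ is zero. Finally, the pages are commutative rings of characteristic two. If $f$ survives to $E_k$, then $d_k(f^2)=0$. Only $d_2,\dots,d_r$ can be nonzero, so $f^{2^{r-1}}$ is a permanent cycle.
\end{proof}

\subsection{The positive and negative cones}

\begin{thm}\label{thm:cones}
\begin{enumerate}[(a)]
\item If $\alpha$ is positive, then $H_B^\alpha(B)\to Q^\alpha$ is an isomorphism. The dimension of these groups is the constant term of $\chi_\alpha(t)$.
\item If $\alpha$ is negative, then $H_B^{\alpha+d}(B)\cong H^r(Y,\cF^\alpha(B))_{d-r}$ for all $d$. These groups have Poincar\'e series $(-t)^r\chi_\alpha(t)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:pure}, the sheaf is filtered by the line bundles $\cO(\beta)$ with $\beta=\alpha_b-W_I$, where $b$ is the center of the cell.

(a) We show that $H^i(Y,\cO(\beta))_w=0$ for $i>0$ and $w\le0$. If no nontrivial character has negative multiplicity in $\beta$, this is Lemma \ref{lem:lines}(a).

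Otherwise, let $m$ be the least multiplicity of a nontrivial character in $\alpha_b$. Put $k=m+1-\binom{n+1}2$, so that $|\alpha|/2^r<k\le m$. Some multiplicity in $W_I$ exceeds $m$, so by \eqref{eq:spread} all of them are at least $k$. Let $\rho$ be the regular representation. The nontrivial characters have nonnegative multiplicity in $\alpha_b-k\rho$. Hence, for every $K$,
\[
\dim\beta^K\le\dim(\alpha_b-k\rho)^K\le|\alpha|-2^rk<0,
\]
and Lemma \ref{lem:lines}(d) applies.

It follows that $E_2^{0,0}=Q^\alpha$ is the only group of total degree zero in \eqref{eq:ssB}, and that it supports no differentials. It is also the only group of weight zero, so \eqref{eq:chi} gives its dimension.

(b) Each $\beta$ is an integer minus a faithful representation. By Lemma \ref{lem:lines}(c), only the column $i=r$ is nonzero. Again apply \eqref{eq:chi}.
\end{proof}

\begin{rem}
The Thom isomorphism identifies $H_B^{d-\xi}(B)$ with $\wH^d(\Th(\xi)/G)$; see \cite[\S4.3]{BLMPT}. This gives the statement about Thom spaces in the introduction.
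\end{rem}

\section{The integer-graded cohomology}\label{sec:integer}

The trivial line is a base point of $P$, and it splits $\cF(P)$ as $\cO\oplus\bF$. By Theorem \ref{thm:split},
\[
\cF(B_n)\cong\bigoplus_{m=0}^n\Gamma^m\bF,
\]
and restriction to $B_{n-1}$ is the projection that omits the last summand. In this section we study the columns $i<r$ of these summands. The last column is then determined by the Euler characteristic.

\subsection{Stability}
A \emph{pointed representation} is a representation $V$ with a chosen trivial line. Let $\bF(V)$ be the reduced sheaf of its projective space. By a \emph{functor} we mean a tensor product, of positive total degree, of the functors $\Gamma^a$, $\Lambda^a$, $\Sym^a$ and the Frobenius twist $\Fr=\Gamma^2/\Lambda^2$. For a functor $T$, put
\[
h^i(V;T)=H^i(Y,T\bF(V)).
\]
By Lemma \ref{lem:lines}(b), this group does not change if $V$ is inflated to a larger group.

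Suppose that $V\subset V'$. The projective space of $V'$ is built from that of $V$ by attaching cells $\sigma_\lambda\otimes V''$ with $V\subset V''\subset V'$. Each has rank at least $\rk V$, because the differences of its characters include the characters of $V$. If all these cells have rank at least $\ell$, then the kernel of the surjection $T\bF(V')\to T\bF(V)$ is filtered by line bundles $\cO(-W)$ with $\rk W\ge\ell$. By Lemma \ref{lem:lines}(c),
\begin{equation}\label{eq:weak}
h^i(V';T)\xrightarrow{\ \cong\ }h^i(V;T)\qquad\text{for }i<\ell-1.
\end{equation}

\begin{lem}\label{lem:stable}
If $V\subset V'$, then $h^i(V';T)\to h^i(V;T)$ is an isomorphism for $i<\rk V$.
\end{lem}
\begin{proof}
After enlarging the group, choose a character $\nu$ outside the span of those of $V'$. Consider the inclusions
\[
V\subset V+\sigma_\nu,\qquad V'\subset V'+\sigma_\nu,\qquad V+\sigma_\nu\subset V'+\sigma_\nu.
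\]
In each case the new cells have rank at least $\rk V+1$. Apply \eqref{eq:weak} to these three sides of a commutative square.
\end{proof}

Any two pointed representations lie in a common one after inflation. So the following does not depend on choices.

\begin{defn}
Let $\theta^i(T)=h^i(V;T)$, for any group and any pointed representation $V$ with $\rk V>i$.
\end{defn}

Thus $H^i(Y,T\bF)\cong\theta^i(T)$ for $i<r$. These identifications are compatible with restriction from $G\times G'$ to $G$, since restriction is left inverse to inflation. A short exact sequence of functors gives a long exact sequence for $\theta^*$.

\begin{lem}\label{lem:theta}
\begin{enumerate}[(a)]
\item $\theta^*(T\otimes T')\cong\theta^*(T)\otimes\theta^*(T')$.
\item $\theta^0(T)=0$ for every functor $T$, and $\theta^*(\Gamma^1)=0$.
\item For $j\ge1$, the group $\theta^j(\Fr)$ is one-dimensional of weight $j$.
\item The weights of $\theta^i(\Gamma^m)$ are at most $(m-1)i$.
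\end{enumerate}
\end{lem}
\begin{proof}
For (a), take faithful pointed representations $V'$ and $V''$ of groups $G'$ and $G''$ of large rank $\ell$. Let $V$ be their sum, with the chosen lines identified, as a representation of $G'\times G''$. The kernel of
\[
T\bF(V)\otimes T'\bF(V)\to T\bF(V')\otimes T'\bF(V'')
\]
is filtered by line bundles $\cO(-W)$ with $\rk W\ge\ell$. So this map is an isomorphism on cohomology below degree $\ell-1$. By Lemma \ref{lem:lines}(b), the cohomology of the target is $h^*(V';T)\otimes h^*(V'';T')$.

For the other parts, take $V=\sum_{j=0}^\ell\sigma_{e_j}$, where $e_0=0$, the characters $e_1,\dots,e_\ell$ are independent, and $\ell$ is large. The cells other than the base point are
\[
W_j=\sum_{0\le i<j}\sigma_{e_i+e_j},\qquad1\le j\le\ell.
\]
Each $W_j$ is a sum of $j$ independent characters, so (b) follows from Lemma \ref{lem:lines}(c).

The bundle $\Fr\bF(V)$ is filtered by the $\cO(-2W_j)$. On $\mathbb P^1$, the cohomology of $\cO(-2\sigma)$ is one-dimensional, of degree one and weight one. By Lemma \ref{lem:lines}(b), that of $\cO(-2W_j)$ is one-dimensional, of degree $j$ and weight $j$. The weights are distinct, so nothing cancels. This proves (c).

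Finally, $\Gamma^m\bF(V)$ is filtered by the $\cO(-W)$ with $W=W_{j_1}+\dots+W_{j_m}$. Such a bundle contributes to degree $i$ only if $\max_aj_a=i$, and then $\dim W\le mi$. The spectral sequence of $S^W$ has one column, so $H^i(Y,\cO(-W))_w\cong\wH^{i+w}(S^W/G)$. This vanishes for $i+w>mi$, which proves (d).
\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{thm:vanish}
Let $m\ge1$. Then $\theta^i(\Gamma^m)=0$ if $m$ is odd or if $i<3m/2$.
\end{thm}
\begin{proof}
The composite $\Gamma^m\to\Gamma^1\otimes\Gamma^{m-1}\to\Gamma^m$ is multiplication by $m$. So the odd case follows from Lemma \ref{lem:theta}(a) and (b).

The symmetric and exterior algebras are Koszul. Their dual bar complexes give, for $m\ge2$, exact sequences
\begin{gather*}
0\to\Lambda^m\to\bigoplus_{a+b=m}\Lambda^a\otimes\Lambda^b\to\dots\to(\Lambda^1)^{\otimes m}\to\Sym^m\to0,\\
0\to\Gamma^m\to\bigoplus_{a+b=m}\Gamma^a\otimes\Gamma^b\to\dots\to(\Gamma^1)^{\otimes m}\to\Lambda^m\to0.
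\end{gather*}
The middle terms are indexed by the ways of writing $m$ as an ordered sum of at least two positive integers. Regard each sequence as a right resolution of its first term. The last term then lies in degree $m-1$.

We show by induction on $m$ that $\theta^*(\Lambda^m)$ lies in degrees at least $m$. It is zero for $m=1$. For $m\ge2$, the middle terms of the first sequence contribute in degrees at least $m$, by induction and Lemma \ref{lem:theta}(a). So does the last term, because $\theta^0(\Sym^m)=0$.

Now argue in the same way with the second sequence. By induction, the middle terms contribute in degrees at least $3m/2$. The last term contributes in degrees at least $2m-1\ge3m/2$.
\end{proof}

\subsection{Plane bundles}
The first summand not covered by the odd case of Theorem \ref{thm:vanish} is $\Gamma^2$. We compute it and show that it supports no differentials.

\begin{lem}\label{lem:gamma2}
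The group $\theta^i(\Gamma^2)_w$ is $\F$ if $1\le w\le i-2$, and is zero otherwise.
\end{lem}
\begin{proof}
The sequence $0\to\Gamma^2\to\Gamma^1\otimes\Gamma^1\to\Lambda^2\to0$ gives $\theta^i(\Lambda^2)\cong\theta^{i+1}(\Gamma^2)$. The sequence $0\to\Lambda^2\to\Gamma^2\to\Fr\to0$ then gives an exact sequence
\[
\theta^{i-1}(\Fr)\to\theta^{i+1}(\Gamma^2)\to\theta^i(\Gamma^2)\to\theta^i(\Fr)\to\theta^{i+2}(\Gamma^2)\to\theta^{i+1}(\Gamma^2).
\]
Fix the weight $w$, start from $\theta^0(\Gamma^2)=0$, and use Lemma \ref{lem:theta}(c). If $w\le0$, every group vanishes. If $w\ge1$, the groups vanish for $i\le w+1$, the group for $i=w+2$ is $\F$, and each later group is isomorphic to the preceding one.
\end{proof}

\begin{prop}\label{prop:collapse}
For $n=2$ and $\alpha=0$, the spectral sequence \eqref{eq:ssB} collapses at $E_2$.
\end{prop}
\begin{proof}
A differential must start in a column $i<r$. Every class in such a column is restricted from groups of arbitrarily large rank. So we may fix a range of total degrees and take $r$ large compared with it. All weights are nonnegative by Lemma \ref{lem:lines}(d), so the column $i=r$ lies outside this range. All statements below refer to this range, and $\wH^d_G$ denotes reduced Bredon cohomology.

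By Lemma \ref{lem:gamma2}, the $E_2$-page has dimension $\lfloor d/2\rfloor-1$ in total degree $d\ge2$. It suffices to show that $b_d=\dim\wH_G^d(B_2)$ has the same value. The $E_2$-page already gives $b_1=b_2=0$.

Let $\delta$ be the determinant of the tautological bundle $\gamma$, and let $\xi$ be the bundle of traceless symmetric endomorphisms of $\gamma$. Their sphere bundles are
\[
S(\xi)\simeq P\times P,\qquad S(\delta)\simeq B_GSO(2).
\]
By Lemma \ref{lem:theta}, $\wH_G^d(P\times P)=0$. So the Gysin sequence of $\xi$ gives $H_B^{d-\xi}(B_2)\cong\wH_G^d(B_2)$.

If a fiber of $\gamma$ is $\sigma_\lambda+\sigma_\mu$ as a representation of its stabilizer, then the fibers of $\xi$ and of $1+\delta$ are both $1+\sigma_{\lambda+\mu}$. Thus $\xi-\delta-1$ is homogeneously trivial. It is shown in \cite[\S5.4]{BLMPT} that $H\uF^{\beta}\simeq H\uF$ for every such degree $\beta$. Therefore $H_B^{d-\delta}(B_2)\cong\wH_G^{d+1}(B_2)$, and the Gysin sequence of $\delta$ becomes
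\[
\wH_G^d(B_2)\to\wH_G^d(S(\delta))\to\wH_G^{d+2}(B_2)\to\wH_G^{d+1}(B_2)\to\wH_G^{d+1}(S(\delta)).
\]

The space $B_GSO(2)$ is the complex projective space of $\cU\otimes\mathbb C$. Order the characters so that the list begins $0,e_1,\dots,e_r$. After the base point, the cells are $2W_1,\dots,2W_r$, followed by cells of rank $r$. As in Lemma \ref{lem:theta}(c), the group $\wH_G^d(S(\delta))$ vanishes for odd $d$. For $d=2j>0$ it is $\F$, in filtration exactly $j$.

On the other hand, by Lemma \ref{lem:gamma2}, all of $\wH_G^{2j}(B_2)$ has filtration at least $j+1$. So the first and last maps in the Gysin sequence are zero. Hence $b_{d+2}=b_{d+1}+1$ for even $d\ge2$, and $b_{d+2}=b_{d+1}$ for odd $d$. This gives $b_d=\lfloor d/2\rfloor-1$.
\end{proof}

\begin{rem}
For $r\ge5$ we obtain $\wH_G^4(B_2)\ne0$ and $\wH_G^4(P\times P)=0$. So the splitting principle, which holds for sheaves, fails for Bredon cohomology groups.
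\end{rem}

\subsection{The Betti numbers}
Define $\varepsilon_{r,n}$ by
\[
\sum_d\dim H^d(B_n/G)\,t^d=1+(-t)^r\bigl(\chi_{r,n}(t)-1\bigr)+\varepsilon_{r,n}(t).
\]
We allow $n=0$, where $B_0$ is a point and $\varepsilon_{r,0}=0$.

\begin{thm}\label{thm:betti}
\begin{enumerate}[(a)]
\item The series $\varepsilon_{r,n}$ is a polynomial of degree less than $r^2$.
\item If $n$ is odd or $3n\ge2r$, then $\varepsilon_{r,n}=\varepsilon_{r,n-1}$.
\item We have
\[
\varepsilon_{r,2}(t)=\sum_{i=3}^{r-1}\bigl(t^i-(-1)^{r-i}t^r\bigr)(t+\dots+t^{i-2}).
\]
\end{enumerate}
Consequently $\varepsilon_{r,n}=0$ if $n=1$ or $r\le3$. Also $\varepsilon_{r,n}=\varepsilon_{r,2}$ if $n\ge2$ and either $r\le6$ or $n\le3$.
\end{thm}
\begin{proof}
Remove the unit from the spectral sequence \eqref{eq:ssB} for $\alpha=0$. Let $h_i(t)$ be the series counting column $i$ of what remains of $E_2$ by weight. By \eqref{eq:chi}, the series counting this page by total degree is
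\begin{equation}\label{eq:count}
\sum_{i\le r}t^ih_i=(-t)^r(\chi_{r,n}-1)+\sum_{i<r}\bigl(t^i-(-1)^{r-i}t^r\bigr)h_i.
\end{equation}
For $i<r$, column $i$ is $\bigoplus_{m=1}^n\theta^i(\Gamma^m)$.

(a) By Theorem \ref{thm:vanish}, only the terms with $m<2r/3$ occur in these columns. By Lemma \ref{lem:theta}(d), their weights $w$ satisfy $w+r<r^2$. So the last sum in \eqref{eq:count} has degree less than $r^2$. Every differential starts in one of these columns and ends in total degree $w+i+1\le w+r<r^2$.

(b) By a theorem of Schwede \cite[\S2]{Schwede}, the map $\Sigma^\infty_+B_{n-1}\to\Sigma^\infty_+B_n$ has a retraction in genuine $G$-spectra. So the spectral sequence of $B_n$ is the direct sum of that of $B_{n-1}$ and one with $E_2$-page $H^*(Y,\Gamma^n\bF)$. By Theorem \ref{thm:vanish}, the second summand lies in the column $i=r$. It therefore contributes $(-t)^r(\chi_{r,n}-\chi_{r,n-1})$.

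(c) By Lemma \ref{lem:gamma2}, we have $h_i=t+\dots+t^{i-2}$ for $3\le i<r$, and $h_i=0$ for $i<\min(3,r)$. Now apply Proposition \ref{prop:collapse} and \eqref{eq:count}.
\end{proof}

\end{document}
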